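\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{rmq}{\noindent\textbf{Remark.}}{}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}

\begin{document}

\title{\textbf{Explicit Kronecker-Weyl directions and inclusive prime number races over function fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that prime number races in $\F_q[T]$ are inclusive for a large family of moduli, over every fixed finite field and with no hypothesis on the zeros of $L$-functions. For all but $O(q^{0.91d})$ irreducible moduli of prime degree $d$, every ordering of every set of at most $2d$ invertible classes has a positive natural density. For every irreducible modulus of degree $d\geq3$, we also give an explicit set of $\gg q^d/(d\log d)$ classes, all of whose orderings have positive lower density. The proofs use $p$-adic valuations to construct one-parameter subgroups of the Kronecker-Weyl group.
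\end{abstract}

\section{Introduction}

\subsection{Context}

The race problem of Shanks and Rényi, recorded by Knapowski and Turán \cite{KT}, asks whether the numbers of primes up to $x$ in the invertible classes modulo an integer appear in every possible order infinitely often. Rubinstein and Sarnak \cite{RS} showed that each ordering has a positive logarithmic density, assuming the Generalized Riemann Hypothesis and the linear independence over $\Q$ of the non-negative ordinates of the zeros (LI). Martin and Ng \cite{MN} and Devin \cite{Dev} weakened LI, but they still assume that some zeros are independent of the others. Under the Generalized Riemann Hypothesis alone, Kaczorowski \cite{Kac} proved that the class $1$ comes first, and comes last, with positive lower density.

We study the same problem in $\F_q[T]$, where $q=p^e$ is fixed. A \emph{prime} of this ring is a monic irreducible polynomial. For an invertible class $a$ modulo $M$, let $\pi(n,a)$ be the number of primes of degree $n$ in the class $a$, and let $\pi_{\leq}(n,a)$ be the number of those of degree at most $n$. We write $\Pi$ for either function. The following terminology comes from \cite{MN} and \cite{Bai}.

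\begin{defi}
The race between distinct classes $a_1,\dots,a_r$ is inclusive for $\Pi$ if, for each permutation $\sigma$, the set $\{n\geq1\mid \Pi(n,a_{\sigma(1)})>\dots>\Pi(n,a_{\sigma(r)})\}$ has a natural density and this density is positive.
\end{defi}

Here the Riemann Hypothesis is a theorem of Weil, so LI is the only assumption in Cha's version \cite{Cha} of the Rubinstein-Sarnak theory. However, LI can fail \cite{Cha}, and exact ties can fill whole arithmetic progressions of degrees \cite{BJLLS}.

There are two known ways around this difficulty. The first, due to Kowalski \cite{Kow} and developed in \cite{CFJ, PG, BDKL}, is to prove LI for most members of a family as $q\to\infty$. It treats few $L$-functions at a time. In \cite{PG}, their number is less than logarithmic in the size of the character group, whereas a race between residue classes involves a positive proportion of all characters. The second is the explicit Kronecker-Weyl theorem of Bailleul \cite{Bai}, which gives criteria for inclusiveness that do not assume LI. To apply them one needs a point of the Kronecker-Weyl group for each ordering. In \cite{Bai} such points are found by computer for one $\mathfrak S_3$-extension of $\F_7(t)$.

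In this paper we verify those criteria for infinitely many moduli, without determining the relations between the zeros. We know of no earlier result giving the inclusiveness of all three-way races for an infinite family of moduli over a fixed field.

\subsection{Organization of the paper and statements of results}

Our main result holds for all choices of contestants simultaneously.

\begin{thm}\label{Main}
Fix a prime power $q$ and let $d$ be a prime number. For all but $O(q^{0.91d})$ primes $M\in\F_q[T]$ of degree $d$, every race between at most $2d$ invertible classes modulo $M$ is inclusive, both for $\pi$ and for $\pi_\leq$.
\end{thm}

There are about $q^d/d$ primes of degree $d$, so the proportion of exceptions is exponentially small. Our second result has no exceptional moduli, and it comes within logarithmic factors of the $q^d-1$ contestants of the Shanks-Rényi problem.

\begin{thm}\label{Many}
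Let $M\in\F_q[T]$ be any prime of degree $d\geq3$. Let $a_1,\dots,a_r$ be primitive roots modulo $M$ such that $a_j\neq a_i^{\pm p^l}$ for all $i\neq j$ and $l\geq0$. Then every strict ordering of $\pi(n,a_1),\dots,\pi(n,a_r)$ holds on a set of integers $n$ of positive lower density. One can take
$$r=\frac{\varphi(q^d-1)}{2ed}\gg\frac{q^d}{d\log d}.$$
\end{thm}

\begin{rmq}
\begin{itemize}
\item[i)] Some condition is needed in Theorem \ref{Many}. Modulo $T^p-T-1\in\F_p[T]$, the substitution $T\mapsto T+1$ shows that $\pi(n,a)=\pi(n,a^p)$ for all $n$.
\item[ii)] We do not settle the race between all the classes, we do not estimate the densities, and the method says nothing about number fields. The primality of $d$ is used from Section \ref{Sparse} on, and only for Theorem \ref{Main}.
\end{itemize}
\end{rmq}

Section \ref{Dir} concerns the Kronecker-Weyl group $H$ of the zeros. In Section \ref{Slopes}, the $p$-adic valuations of the zeros give tangent vectors to $H$, whose traces are computed by Stickelberger's theorem. These vectors are known completely on each $L$-function that is irreducible over cyclotomic fields, and Section \ref{Irr} proves the irreducibility we need. In Section \ref{Sparse} we combine them into a vector that rotates the zeros of only $q^{o(d)}$ $L$-functions and fixes all the others.

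Section \ref{Appl} applies this to races. In small degrees a class contains at most one prime, so all contestants are nearly tied at the corresponding point of $H$. We start from such a point and show that our tangent vectors break the tie in any prescribed way. Theorem \ref{Many} is proved in Section \ref{Prim}, and Theorem \ref{Main} in Sections \ref{Corr} to \ref{Exist}. A classical computation with Gauss sums is recalled in an appendix.\\

\textbf{Notations.} Throughout, $M$ is a prime of degree $d\geq3$, and
$$N=ed,\qquad m=q^d-1,\qquad G=(\F_q[T]/M)^\times,\qquad U=(\Z/m\Z)^\times,\qquad K=\Q(\mu_m).$$
The average over $c\in U$ is written $\E_c$, and $\sigma_c\in\Gal(K/\Q)$ raises $\mu_m$ to the power $c$. The sum of the digits of $k$ in base $q$ is $s(k)$, and $\T$ is the unit circle. Implied constants may depend on $q$. Except in (\ref{EF}), the symbol $o(\cdot)$ refers to $d\to\infty$ and is uniform in $M$ and in the contestants. We often use the fact that a positive integer at most $m$ has $o(d)$ distinct prime factors.

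\section{Explicit Kronecker-Weyl directions}\label{Dir}

Fix a valuation $v$ of $\overline\Q\subset\C$ above $p$, with $v(q)=1$, and identify its residue field with $\overline\F_q$. Choose a root $\theta\in\overline\F_q$ of $M$. For $f\in G$, let $\omega(f)$ be the element of $\mu_m$ with residue $f(\theta)$. The characters of $G$ are the $\omega^k$ with $k\in\Z/m\Z$.

Put $\epsilon_k=1$ if $q-1$ divides $k$, and $\epsilon_k=0$ otherwise. For $k\neq0$, the Dirichlet $L$-function of $\omega^k$ is
\begin{equation}\label{L}
\sum_{f\text{ monic},\ \deg f<d}\omega^k(f)u^{\deg f}=(1-u)^{\epsilon_k}L_k(u),\qquad L_k(u)=\prod_{\alpha\in Z_k}(1-\alpha u).
\end{equation}
By Weil's theorem, $Z_k$ is a multiset of $D_k=d-1-\epsilon_k$ algebraic integers of modulus $\sqrt q$ (see \cite{Ros}). Every extension of $\sigma_c$ to $\overline\Q$ maps $Z_k$ onto $Z_{ck}$.

Let $Z$ be the set of all these inverse zeros. The Kronecker-Weyl group $H\subset\{\pm1\}\times\T^Z$ is the closure of the set of powers of
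$$h=\big(-1,(\alpha/\sqrt q)_{\alpha\in Z}\big).$$

\begin{defi}
For $\nu:Z\to\R$, put $\Exp(\nu)=\big(1,(\exp(\ii\nu(\alpha)))_{\alpha\in Z}\big)$. We call $\nu$ a direction if $\Exp(t\nu)\in H$ for every $t\in\R$.
\end{defi}

The directions form a real vector space.

\subsection{Slopes}\label{Slopes}

The idea behind the next lemma belongs to Serre's theory of Frobenius tori \cite{Ser}; see also \cite{DKZ}. Set $\beta(0)=0$ and $\beta(k)=\sum_{\alpha\in Z_k}(v(\alpha)-\frac12)$ for $k\neq0$.

\begin{lem}\label{Slope}
For each $c\in U$, the function
$$\nu_c(\alpha)=\frac{v\big(\sigma_c\,\mathrm N_{K(\alpha)/K}(\alpha)\big)}{[K(\alpha):K]}-\frac12$$
is a direction, and $\sum_{\alpha\in Z_k}\nu_c(\alpha)=\beta(ck)$.
\end{lem}

\begin{proof}
The group $H$ is the common kernel of the characters that are trivial on it. Such a character gives a relation $\prod(\alpha/\sqrt q)^{n_\alpha}=\pm1$, and then $\sum n_\alpha(v(\sigma\alpha)-\frac12)=0$ for every $\sigma\in\Gal(K(Z)/\Q)$. So $\alpha\mapsto v(\sigma\alpha)-\frac12$ is a direction. Averaging over the $\sigma$ that extend $\sigma_c$ gives both assertions.
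\end{proof}

Let $B(x)=\{x\}-\frac12$ for $x\notin\Z$, and $B(x)=0$ for $x\in\Z$. The following form of Stickelberger's theorem is proved in the appendix.

\begin{lem}\label{Stick}
For every $k$,
$$\beta(k)=-\frac1e\sum_{l=0}^{N-1}B\Big(\frac{p^lk}{m}\Big)+\frac1e\sum_{l=0}^{e-1}B\Big(\frac{p^lk}{q-1}\Big).$$
If $j\geq1$ divides $q-1$, then $v(\alpha)=0$ for every $\alpha\in Z_{-j}$.
\end{lem}

\subsection{Irreducibility over cyclotomic fields}\label{Irr}

If $L_k$ is irreducible over $K$, then $\nu_c$ is the constant $\beta(ck)/D_k$ on $Z_k$. This is the purpose of the next statement, in which $d$ need not be prime.

\begin{prop}\label{Irred}
For all but $O(q^{0.91d})$ primes $M$ of degree $d$, the polynomial $L_k$ is irreducible over $\Qab$ for every $k$ such that $\gcd(k,m)$ divides $q-1$.
\end{prop}

By Galois conjugation it suffices to treat $k=j$, a positive divisor of $q-1$. We suppose that $L_j$ has a factor over $\Qab$ of degree $w$, with $1\leq w\leq d/2$. We will deduce that $M$ divides one of a few non-zero polynomials of degree much smaller than $q^d$.

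These polynomials are built from the Carlitz-Goss zeta polynomials (see \cite{Gos, Ang})
$$z_k(u)=\sum_{i\geq0}u^i\sum_{f\text{ monic},\ \deg f=i}f(T)^k\in\F_q[T][u]\qquad(k\geq1).$$
Since $f(T)^{q^l}=f(T^{q^l})$, the power $f^k$ is a product of $s(k)$ affine forms in the $i$ free coefficients of $f$. A polynomial of degree less than $i(q-1)$ sums to zero over $\F_q^i$. Hence
\begin{equation}\label{Car}
\deg_u z_k\leq s(k)/(q-1).
\end{equation}
In particular, for $0<k<m$, the reduction of (\ref{L}) is $z_k(u)$ evaluated at $T=\theta$. This holds for all primes of large degree, so $(1-u)^{\epsilon_k}$ divides $z_k$. Write
$$z_k(u)=(1-u)^{\epsilon_k}\prod_{\gamma\in\Gamma_k}(1-\gamma u),\qquad\gamma\neq0.$$
The $\gamma$ are integral over $\F_q[T]$. They have degree at most $k$ for any extension of $\deg_T$, because the coefficient of $u^i$ in $z_k$ has degree at most $ik$. Extend $T\mapsto\theta$ to the integral closure of $\F_q[T]$. For $0<k<m$, the non-zero residues of $Z_k$ are then the non-zero values $\gamma(\theta)$, with multiplicity.

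\begin{lem}\label{Mult}
There are a set $S\subset\Z$, elements $y_0,y_1\in\overline\F_q^\times$ and an integer $Q\leq q^{w+o(d)}$ with the following properties.
\begin{itemize}
\item[i)] If $c\in S$ and $0<jc<m$, then some product $A$ of $w$ elements of $\Gamma_{jc}$ satisfies $A(\theta)^{p-1}=y_0y_1^c$.
\item[ii)] Suppose that an arithmetic progression contains integers congruent to $-1$ modulo each power of $m$. Then any $Q$ consecutive terms of it include an element of $S$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\delta$ be the product of the inverse zeros of the factor. It is a cyclotomic integer, and all its conjugates have modulus $q^{w/2}$. Loxton \cite{Lox} proved that a cyclotomic integer whose conjugates have modulus at most $Y$ is a sum of $O_\varepsilon(Y^{2+\varepsilon})$ roots of unity. So $\delta=\sum_i\zeta_i\zeta_i'$, with at most $q^{w+o(d)}$ terms, where the order of $\zeta_i$ divides a power of $m$ and the order of $\zeta_i'$ is prime to $m$.

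For $c\in\Z$, let $F(c)$ be the residue of $\sum_i\zeta_i^c\zeta_i'$. For each prime $\ell\mid m$, choose $\xi_\ell\in\overline\F_q^\times$ of order $\ell$. Put
$$F^*(c)=F(c)\prod_{\ell\mid m}(1-\xi_\ell^c),\qquad S=\{c\in\Z\mid F^*(c)\neq0\}.$$
The elements of $S$ are prime to $m$. For $c$ prime to $m$, extend $\sigma_c$ to $\Qab$ as follows: it raises roots of unity of order dividing a power of $m$ to the power $c$, and it fixes those of order prime to $m$. Then $F(c)$ is the residue of $\sigma_c\delta$, which is a product of $w$ elements of $Z_{jc}$.

By Lemma \ref{Stick}, $F^*(-1)\neq0$. The function $F^*$ is periodic modulo a power of $m$, so it is not identically zero on a progression as in ii). It is also a linear combination of $Q\leq q^{w+o(d)}$ geometric sequences with non-zero ratios. A Vandermonde determinant gives ii).

For i) we use the multiplier argument familiar from the theory of difference sets. Let $\phi\in\Gal(\Qab/\Q)$ fix the roots of unity of $p$-power order and raise those of order prime to $p$ to the power $p$. It fixes every place above $p$, and $\delta$ is a unit away from $p$. So $\phi(\delta)/\delta$ is a unit whose conjugates all have modulus $1$. It is therefore a root of unity, which we write as $\zeta\zeta'$ as above. Apply $\sigma_c$ and reduce. Since $\phi$ induces the $p$-th power on residues, we get $F(c)^p=y_0y_1^cF(c)$, where $y_0$ and $y_1$ are the residues of $\zeta'$ and $\zeta$. For $c\in S$ we may divide by $F(c)$.
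\end{proof}

\begin{proof}[Proof of Proposition \ref{Irred}]
We may assume that $d$ is large. Take $k_1,\dots,k_I\in jS\cap(0,m)$ and integers $n_1,\dots,n_I$, not all zero, with
\begin{equation}\label{Rel}
\sum_i n_i=\sum_i n_ik_i=0.
\end{equation}
Form the product
\begin{equation}\label{Res}
R=\prod_{A_1,\dots,A_I}\Big(\prod_{n_i>0}A_i^{(p-1)n_i}-\prod_{n_i<0}A_i^{(p-1)|n_i|}\Big),
\end{equation}
where $A_i$ runs over the $\binom{\#\Gamma_{k_i}}{w}$ products of $w$ elements of $\Gamma_{k_i}$. By symmetry $R\in\F_q[T]$. By Lemma \ref{Mult} i) and (\ref{Rel}), one factor vanishes at $\theta$, so $M$ divides $R$. For $I\leq7$, each factor has degree $O(d\max|n_i|\max k_i)$. It remains to choose the $k_i$ so that the product is not zero.

\medskip
\emph{First case: $w\leq d/50$.} Put $X=q^{d/25}$ and $Y=X^3$. By Lemma \ref{Mult} ii), there are $k_1\in(0,X]$ and $k_2\in(X,2X]$ in $jS$.

Fix a prime number $n\in[3d/50,4d/50]$ that does not divide $d$. Since $n>q$, the integer $(q^n-1)/(q-1)$ is prime to $m$. Let $k_0\in[1,q-1]$ be congruent to $-j$ modulo $q-1$. Then Lemma \ref{Mult} ii) applies to the progression $\frac{k_0}{j}+\frac{q^n-1}{j}\Z$. It gives $k_3\in jS\cap(0,Y]$ with $k_3\equiv k_0\bmod q^n-1$. Take
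$$(n_1,n_2,n_3)=(k_3-k_2,\ k_1-k_3,\ k_2-k_1).$$

The leading coefficient of $z_{k_1}z_{k_2}$ has degree at most $3dX<q^n-q$ in $T$. So some prime $P$ of degree $n$ does not divide it, and the elements of $\Gamma_{k_1}$ and $\Gamma_{k_2}$ are units above $P$. On the other hand,
$$z_{k_3}\equiv z_{k_0}=(1-u)^{\epsilon_{k_3}}\bmod P$$
by (\ref{Car}), so all elements of $\Gamma_{k_3}$ vanish above $P$. As $n_3>0$, each factor of (\ref{Res}) is a unit above $P$, and $R\neq0$.

We have $\#\Gamma_{k_i}\leq1+\log_qY$, so $R$ has at most $(2Y)^3$ factors and degree $O(dY^5)$. There are $O(dY^2)$ choices for $(j,w,k_1,k_2,k_3)$. This case therefore occurs for $O(d^2Y^7)=O(d^2q^{0.84d})$ primes $M$.

\medskip
\emph{Second case: $d/50<w\leq d/2$.} Let $\eta>0$ be small enough in terms of $q$, and put
$$t=\lceil\eta d\rceil,\qquad W=w+t,\qquad\Delta=4qt,\qquad g=\sum_{i=0}^{\Delta-1}q^{2i},\qquad N_0=\lfloor3d/4\rfloor.$$
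Lemma \ref{Mult} ii) gives seven elements
$$k_i=b_i+gq^{N_0+11\Delta i}\in jS,\qquad0\leq b_i<q^W\qquad(1\leq i\leq7).$$
They are less than $Y':=q^{3d/4+80\Delta}<m$. By the pigeonhole principle, (\ref{Rel}) has a non-zero solution with $|n_i|\ll Y'^{1/5}$. We fix one such solution for each $(k_1,\dots,k_7)$.

Since $\#\Gamma_{k_i}\geq w$, (\ref{Car}) gives $s(b_i)+\Delta\geq w(q-1)$. So each $b=b_i$ satisfies
\begin{equation}\label{Dig}
s(q^W-1-b)\leq(q-1)t+\Delta\leq5\Delta/4.
\end{equation}
There are at most $C:=\binom{d+2\Delta}{2\Delta}$ such $b$, and $\limsup_{d}(\log C)/d$ tends to $0$ with $\eta$.

We introduce a second variable $x$ and put
$$\mathcal Z_b(x;u)=\sum_{i\geq0}u^i\sum_{f\text{ monic},\ \deg f=i}f(T)^bf(x)^g\in\F_q[T,x][u].$$
As in (\ref{Car}), its degree in $u$ is at most $W+\Delta\leq w+2\Delta$. At $x=T^{q^l}$ it becomes $z_{b+gq^l}$. We claim two facts for $b$ satisfying (\ref{Dig}).
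\begin{itemize}
\item[a)] For some $l\geq W-10\Delta$, the polynomial $\mathcal Z_b(T^{q^l};u)$ has degree less than $w$ in $u$.
\item[b)] For every $l\geq W+\Delta$, the leading coefficient of $\mathcal Z_b$ does not vanish at $x=T^{q^l}$.
\end{itemize}
Claim b) holds because this coefficient has degree at most $dq^W<q^l$ in $T$.

For a), split the digits of $b$ in positions $W-10\Delta,\dots,W-1$ into five blocks of length $2\Delta$. By (\ref{Dig}), one block has at most $\Delta/4$ digits different from $q-1$. Let $l$ be its lowest position. At least $3\Delta/4$ of its pairs of positions $(l+2i,l+2i+1)$ hold two digits $q-1$. Each such pair produces two carries when we add $gq^l$, and each carry lowers the digit sum by $q-1$. Thus
$$s(b+gq^l)\leq W(q-1)+\Delta-\tfrac32\Delta(q-1)\leq(q-1)(W-\Delta/2)<(q-1)w,$$
and a) follows from (\ref{Car}).

Define $R^*\in\F_q[T,x]$ by (\ref{Res}), with $\Gamma_{k_i}$ replaced by the inverse zeros of $\mathcal Z_{b_i}(x^{q^{11\Delta i}};u)$. It has at most $C^7$ factors. These polynomials specialize to $z_{k_i}$ at $x=T^{q^{N_0}}$, so $M$ divides $R^*(T,T^{q^{N_0}})$ as before.

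Let $i_0$ be the least index with $n_{i_0}\neq0$, and let $l$ be given by a) for $b_{i_0}$. Specialize $x$ in $\overline{\F_q(T)}$ so that $x^{q^{11\Delta i_0}}=T^{q^l}$. Every $A_{i_0}$ becomes zero by a), while no $A_i$ with $i>i_0$ does, by b). Hence no factor of $R^*$ becomes zero, and $R^*\neq0$. Moreover
$$\deg_TR^*\ll dC^7Y'^{1/5}q^W\leq dC^7q^{0.65d+17\Delta}.$$
For small $\eta$ and large $d$ this gives $\deg_TR^*<q^{N_0}$, so $R^*(T,T^{q^{N_0}})\neq0$.

This polynomial has degree $O(dC^7Y'^{6/5})$, and there are $O(dC^7)$ choices for $(j,w,b_1,\dots,b_7)$. The second case therefore occurs for $O(d^2C^{14}q^{0.9d+96\Delta})$ primes $M$. This is $O(q^{0.91d})$ when $\eta$ is small.
\end{proof}

\subsection{A direction with small support}\label{Sparse}

In this section $d$ is a large prime number. Put $m'=m/(q-1)$. Since $m'\equiv d\bmod q-1$, the integers $m'$ and $q-1$ are coprime. If $\ell$ is a prime factor of $m'$, then $q$ has order $d$ modulo $\ell$. Therefore
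\begin{equation}\label{ell}
\ell\equiv1\bmod 2d.
\end{equation}
Call $k\in\Z/m\Z$ \emph{regular} if it is prime to $m'$. These are the $k$ of Proposition \ref{Irred}. Their orbits under $U$ are indexed by the divisors $j=\gcd(k,m)$ of $q-1$.

\begin{prop}\label{Small}
There is a function $\nu:\Z/m\Z\to\R$, depending only on $q$ and $d$, with the following properties.
\begin{itemize}
\item[i)] Its support $\Sigma$ consists of $m^{o(1)}$ regular elements and meets every regular orbit. On $\Sigma$ we have $1/(dq)\leq|\nu(k)|\leq m^{o(1)}$.
\item[ii)] Assume that $L_k$ is irreducible over $K$ for every regular $k$. Then for each $c\in U$ there is a direction equal to $\nu(c^{-1}k)$ on $Z_k$, for every $k\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
View $U'=(\Z/m'\Z)^\times$ as a direct factor of $U$. For a prime $\ell\mid m'$, let $U_\ell\subset U'$ be the subgroup of elements congruent to $1$ modulo $m'/\ell$. Its order is $\ell-1$ or $\ell$. The letter $\ell_0$ denotes a prime factor of $q-1$.

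Given $\mathcal T\subset U'$, let $\Psi$ be the set of odd characters $\psi$ of $U'$ such that $\psi(p)=1$ and $\psi(\tau)\neq1$ for all $\tau\in\mathcal T$. We first choose $\mathcal T$, of size $o(d)$, so that:
\begin{itemize}
\item[(A)] every $\psi\in\Psi$ has order at least $d$ on each $U_\ell$;
\item[(B)] some $\psi_0\in\Psi$ satisfies $\psi_0(\ell_0)\neq1$ for all $\ell_0$.
\end{itemize}

Let $V=\langle-1,p\rangle\subset U'$. Its elements are the $\pm p^l$ with $|l|\leq N/2$. Since $m'>q^{d-1}$, we have $-1\notin\langle p\rangle$. If $\ell_0^n\in V$ with $n\geq1$, then $m'$ divides a non-zero integer of size at most $2q^{n+d/2}$. So $\ell_0$ has order at least $d/3$ modulo $V$.

Suppose that $m'$ is prime. Let $\mathcal T$ represent one element of each prime order in the cyclic group $U'/\langle p\rangle$. Then $\Psi$ is the set of faithful characters of this group, and (A) and (B) hold.

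Suppose that $m'$ is not prime. Let $\mathcal T$ consist of one element $\tau_\ell\in U_\ell$ of order $d$ or $\ell$ for each $\ell$. Then (A) holds. The elements of $V$ of prime order at least $d$ are non-trivial powers of $q$, and these are not congruent to $1$ modulo any prime factor of $m'$. So $\tau_\ell\notin V$, and $\tau_\ell$ has order at least $d$ modulo $V$. Choose $\psi$ uniformly among the odd characters with $\psi(p)=1$. If $x$ has order $n$ modulo $V$, then $\psi(x)=1$ with probability at most $1/n$. Since $(\#\mathcal T+3q)/d<1$, (B) holds.

By (A), each $\psi\in\Psi$ is primitive modulo $m'$. We now compute $\nu_\psi=\E_c\,\psi(c)\nu_c$ under the assumption in ii).

Let $\alpha\in Z_k$, where $k$ is divisible by a prime $\ell\mid m'$. The group $U_\ell$ fixes $k$, so it permutes the irreducible factors of $L_k$ over $K$, of which there are fewer than $d$. By (A), the stabilizer of the factor containing $\alpha$ has an element $\tau$ with $\psi(\tau)\neq1$. As $\nu_{c\tau}(\alpha)=\nu_c(\alpha)$, we get $\nu_\psi(\alpha)=0$.

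Now let $k=jk_1$ be regular, with $j=\gcd(k,m)$, so that $\nu_c=\beta(ck)/D_k$ on $Z_k$. The second sum in Lemma \ref{Stick} depends only on $c$ modulo $q-1$ and contributes nothing. For the first sum we use the classical formula
$$\sum_{x\in(\Z/n\Z)^\times}\psi(x)B(x/n)=B_{1,\psi}\prod_{\ell'\mid n,\ \ell'\text{ prime}}(1-\psi(\ell'))\qquad(m'\mid n).$$
Here $B_{1,\psi}=-L(0,\psi)$ is non-zero because $\psi$ is odd and primitive \cite[Chapter 4]{Was}. We obtain, on $Z_k$,
\begin{equation}\label{nupsi}
\nu_\psi=-\frac{dB_{1,\psi}}{D_k\,\varphi(m/j)}\,\overline\psi(k_1)\prod_{\ell_0\mid(q-1)/j}(1-\psi(\ell_0)).
\end{equation}

In the group ring $\Z[U']$, put
$$\Theta=(1-[-1])\Big(\sum_{l=0}^{N-1}[p^l]\Big)\prod_{\tau\in\mathcal T}(1-[\tau]),\qquad\Theta_j=\Theta\prod_{\ell_0\mid(q-1)/j}(1-[\ell_0]).$$
Then $\psi(\Theta)\neq0$ exactly when $\psi\in\Psi$. Define $\nu(k)=0$ if $k$ is not regular, and otherwise
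$$\nu(k)=\frac{\text{coefficient of }[k_1]\text{ in }\Theta_j}{D_k\,\varphi((q-1)/j)}.$$
The absolute values of the coefficients of $\Theta_j$ sum to $m^{o(1)}$, and $\Theta_j\neq0$ by (B). This proves i).

By (\ref{nupsi}) and Fourier inversion on $U'$, the function
$$-\sum_{\psi\in\Psi}\frac{\psi(c)\psi(\Theta)}{dB_{1,\psi}}\,\nu_\psi$$
equals $\nu(c^{-1}k)$ on each $Z_k$. It is real-valued and is a complex linear combination of directions, so it is a direction.
\end{proof}

\section{Applications}\label{Appl}

\subsection{The explicit formula}

Let $\Lambda$ be the von Mangoldt function on monic polynomials. The logarithmic derivative of (\ref{L}) gives
\begin{equation}\label{Lam}
\sum_{\deg f=n}\Lambda(f)\omega^k(f)=-\epsilon_k-\sum_{\alpha\in Z_k}\alpha^n.
\end{equation}
We use orthogonality, remove the proper prime powers and, in the case of $\pi_\leq$, sum over the degrees (compare \cite{Cha, Bai}). For fixed $M$ and $n\to\infty$, this gives
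\begin{equation}\label{EF}
\frac{mn}{q^{n/2}}\,\Pi(n,a)=\Pi_0(n)+E_a(h^n)+o(1),
\end{equation}
where $\Pi_0(n)$ does not depend on $a$ and
$$E_a(\pm1,z)=-\rho(a)b_\pm-\sum_{k\neq0}\overline\omega^k(a)\sum_{\alpha\in Z_k}\kappa(\alpha)z_\alpha.$$
Here $\rho(a)\leq2$ is the number of square roots of $a$ in $G$. For $\pi$ we have $\kappa=1$ and $(b_+,b_-)=(1,0)$. For $\pi_\leq$ we have $\kappa(\alpha)=\alpha/(\alpha-1)$ and $(b_+,b_-)=(q,\sqrt q)/(q-1)$. In both cases $0<|\kappa|\leq4$. The function $E_a$ is real at the points $h^n$, hence on $H$.

The next lemma restates Bailleul's criteria \cite[Sections 3.1 and 3.2]{Bai}.

\begin{lem}\label{Crit}
Let $\mathcal N=\{n\geq1\mid\Pi(n,a_1)>\dots>\Pi(n,a_r)\}$.
\begin{itemize}
\item[i)] If $E_{a_1}>\dots>E_{a_r}$ at some point of $H$, then $\mathcal N$ has positive lower density.
\item[ii)] If no $E_{a_i}-E_{a_{i+1}}$ is constant on a connected component of $H$, then $\mathcal N$ has a density.
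\end{itemize}
\end{lem}

\begin{proof}
By the Kronecker-Weyl theorem, $(h^n)$ is equidistributed in $H$. By (\ref{EF}), the lower density of $\mathcal N$ is at least the Haar measure of the open set $\{E_{a_1}>\dots>E_{a_r}\}$. The upper density is at most the measure of $\{E_{a_1}\geq\dots\geq E_{a_r}\}$. In ii) the two measures agree, because a non-constant trigonometric polynomial on a torus vanishes only on a null set.
\end{proof}

\subsection{Races between primitive roots}\label{Prim}

At the identity of $H$, the derivative of $E_a$ only involves the sums $\beta(ck)$. So no irreducibility is needed here.

\begin{proof}[Proof of Theorem \ref{Many}]
Take $\Pi=\pi$. A primitive root $a$ is not in $\F_q^\times$, so orthogonality gives $E_a=d-2-\rho(a)$ at the identity. This value is the same for all primitive roots. By Lemma \ref{Crit} i), it suffices to show that the map
$$\R^U\to\R^r,\qquad x\mapsto\Big(E_{a_i}\big(\Exp({\textstyle\sum_c}x_c\nu_c)\big)\Big)_{1\leq i\leq r}$$
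is a submersion at $0$. Its image then contains a neighbourhood of a point with equal coordinates.

Write $\omega(a_i)=\exp(2\pi\ii y_i/m)$, with $y_i\in U$. For $y\not\equiv0\bmod m$ we have
$$\sum_kB(k/m)\exp(-2\pi\ii ky/m)=\frac\ii2\cot(\pi y/m).$$
The second sum in Lemma \ref{Stick} has period $q-1$ in $k$, so its Fourier coefficient at a unit $y$ is zero. By Lemma \ref{Slope}, the derivative of the $i$-th coordinate with respect to $x_c$ is therefore
$$-\ii\sum_k\overline\omega^k(a_i)\beta(ck)=-\frac1{2e}\sum_{l=0}^{N-1}\cot\frac{\pi c^{-1}p^ly_i}{m}.$$

Suppose that a linear combination of these $r$ functions of $c$, with coefficients $t_i$, is zero. We argue as Chowla did in \cite{Cho}. For every odd character $\psi$ of $U$,
$$\sum_{y\in U}\psi(y)\cot(\pi y/m)=\frac{2m}\pi L(1,\psi)\neq0.$$
Multiplying the relation by $\overline\psi(c)$ and summing over $c$ gives $\sum_{i,l}t_i\overline\psi(p^ly_i)=0$ for all odd $\psi$. So the odd function $\sum_{i,l}t_i(\mathbf 1_{p^ly_i}-\mathbf 1_{-p^ly_i})$ on $U$ is zero.

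As $m=p^N-1$ and $N\geq3$, the subgroup $\langle-1,p\rangle$ of $U$ has order $2N$. By assumption the $y_i$ lie in distinct cosets of it, so all $t_i$ vanish. Finally, there are $\varphi(m)/(2N)$ cosets, and $\varphi(m)\gg m/\log\log m$.
\end{proof}

\subsection{Correlations in small degree}\label{Corr}

From now on $d$ is a large prime number, and $\nu$ and $\Sigma$ are as in Proposition \ref{Small}. Fix a prime number $n\in[d/50,d/40]$ that does not divide $(d-1)(d-2)$. Our starting point in $H$ will be $h^n$. For $k\neq0$, put
$$X_k=\sum_{\alpha\in Z_k}\kappa(\alpha)(\alpha/\sqrt q)^n,\qquad\text{so that }|X_k|\leq4d.$$
Let $\mathcal F$ be the set of prime powers of degree $n$ if $\Pi=\pi$, and of degree at most $n$ if $\Pi=\pi_\leq$. By (\ref{Lam}),
\begin{equation}\label{X}
X_k=-q^{-n/2}\sum_{f\in\mathcal F}\Lambda(f)\omega^k(f)+O(dq^{-n/2}).
\end{equation}
We also put $\mathcal V=q^{-n}\sum_{f\in\mathcal F}\Lambda(f)^2\geq1$.

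\begin{lem}\label{Cor}
For all but $O(q^{0.91d})$ primes $M$ of degree $d$, for both choices of $\Pi$, for all $k,k'\in\Sigma$ and all $\xi\in\mu_m$,
$$\E_c\,\xi^cX_{ck}\overline{X_{ck'}}=\mathbf 1_{k=k'}\,\mathcal V\,\E_c\,\xi^c+O(d^4q^{-n/2}).$$
\end{lem}

\begin{proof}
By (\ref{X}), it suffices to estimate
$$q^{-n}\sum_{f,g\in\mathcal F}\Lambda(f)\Lambda(g)\,\E_c\,\zeta_{f,g}^c,\qquad\zeta_{f,g}=\xi\,\omega^k(f)\,\overline\omega^{k'}(g).$$
If $k=k'$, the terms with $f=g$ give the main term. If $k\neq k'$, the character $\omega^{c(k-k')}$ is non-trivial, and these terms contribute $O(d^2q^{-n/2})$ by (\ref{Lam}).

If $\zeta\in\mu_m$ has order $\lambda$, then $|\E_c\,\zeta^c|\leq1/\varphi(\lambda)\ll\lambda^{-2/3}$. So the pairs for which $\zeta_{f,g}$ has order greater than $q^{3n}$ contribute $O(q^{-n})$. Let $\mathcal P$ be the set of remaining pairs with $f\neq g$. It suffices to prove that $\#\mathcal P\ll n^2q^{n/2}$.

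Since $k$ and $k'$ are prime to $m'$, the pigeonhole principle gives integers $A$ and $A'$ with
$$0<|A|,|A'|\leq\sqrt{m'},\qquad Ak'\equiv A'k\bmod m'.$$
We fix them independently of $M$. If $(f_1,g_1)$ and $(f_2,g_2)$ lie in $\mathcal P$, then $(f_1/f_2)^{kt}=(g_1/g_2)^{k't}$ in $G$ for some $1\leq t\leq q^{6n}$. Hence the rational function
\begin{equation}\label{Rat}
(f_1/f_2)^{(q-1)At}-(g_1/g_2)^{(q-1)A't}
\end{equation}
vanishes at $\theta$. As $k,k',t,f_i,g_i$ vary, there are at most $m^{o(1)}q^{10n}$ such functions, and their numerators have degree $O(dq^{6n}\sqrt m)$. We exclude every $M$ that divides a non-zero numerator. This removes at most $m^{1/2+o(1)}q^{16n}=O(q^{0.91d})$ primes.

For the other $M$, (\ref{Rat}) is zero in $\F_q(T)$. Quotients of monic polynomials form a torsion-free group, so $f^Ag^{-A'}$ takes a single value $\Phi$ on $\mathcal P$. If $\Phi\neq1$, the primes dividing $fg$ are the one or two primes that occur in $\Phi$, and $\#\mathcal P\leq4n^2$. If $\Phi=1$, then $f$ and $g$ are distinct powers of one prime. This prime has degree at most $n/2$, and $\#\mathcal P\ll n^2q^{n/2}$.
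\end{proof}

In the last two sections, $M$ lies outside the exceptional sets of Proposition \ref{Irred} and Lemma \ref{Cor}. These sets do not depend on the contestants.

\subsection{Positivity of the densities}

\begin{prop}\label{Pos}
Let $a_1,\dots,a_r\in G$ be distinct, with $r\leq2d$. Then $E_{a_1}>\dots>E_{a_r}$ at some point of $H$.
\end{prop}

\begin{proof}
Each class contains at most one element of $\mathcal F$, because $n<d$. So (\ref{X}) and orthogonality give
\begin{equation}\label{Tie}
E_a(h^n)=O(dmq^{-n/2})\qquad(a\in G).
\end{equation}

For $x\in\R^U$, put $\nu_x(k)=\sum_cx_c\nu(c^{-1}k)$. By Proposition \ref{Small}, this defines a direction, so $z(x)=h^n\Exp(\nu_x)$ lies in $H$. For each $k\in\Sigma$, the map $c\mapsto ck$ is at most $q$-to-one. Hence $\sum_k\nu_x(k)^2\leq m^{o(1)}\|x\|^2$, where $\|\cdot\|$ is the Euclidean norm. Expanding the exponential, we get
\begin{equation}\label{Tay}
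E_a(z(x))=E_a(h^n)+\sum_cx_c\,\partial_c(a)+O(m^{o(1)}\|x\|^2),
\end{equation}
where
$$\partial_c(a)=-\ii\sum_{k\in\Sigma}\nu(k)\,\overline\omega^{ck}(a)X_{ck}.$$
These numbers are real, since $E_a$ is real on $H$.

Let $t\in\R^r$ and $\widehat t(k)=\sum_it_i\overline\omega^k(a_i)$. By Lemma \ref{Cor},
$$\E_c\Big(\sum_it_i\,\partial_c(a_i)\Big)^2=\mathcal V\sum_{k\in\Sigma}\nu(k)^2\,\E_c|\widehat t(ck)|^2+O(m^{o(1)}q^{-n/2}\|t\|^2).$$
Since $\Sigma$ meets every regular orbit, the main term is at least $(dq)^{-2}$ times the mean of $|\widehat t(k)|^2$ over the regular $k$.

Let $a\in G$ have order $\lambda>1$. The mean of $\omega^k(a)$ over the regular $k$ is $\mu(\lambda)/\varphi(\lambda)$ if $\lambda\mid m'$, and zero otherwise. By (\ref{ell}), its modulus is at most $1/(2d)$. So the mean of $|\widehat t(k)|^2$ is at least
$$\Big(1-\frac{r-1}{2d}\Big)\|t\|^2\geq\frac{\|t\|^2}{2d}.$$
As $n\geq d/50$, the error term is negligible, and
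$$\sum_{c\in U}\Big(\sum_it_i\,\partial_c(a_i)\Big)^2\geq m^{1-o(1)}\|t\|^2.$$

By duality, every $y\in\R^r$ can be written as $y_i=\sum_cx_c\,\partial_c(a_i)$ with $\|x\|^2\leq m^{-1+o(1)}\|y\|^2$. Take $y_i=(r-i)mq^{-n/4}$. Then (\ref{Tie}) and (\ref{Tay}) give
$$E_{a_i}(z(x))=(r-i)mq^{-n/4}+O(m^{1+o(1)}q^{-n/2}).$$
For large $d$ this is strictly decreasing in $i$.
\end{proof}

\subsection{Existence of the densities}\label{Exist}

\begin{lem}\label{Tors}
Let $k,k'\in\Sigma$, $\alpha\in Z_k$ and $\alpha'\in Z_{k'}$. If $\zeta=\alpha'/\alpha$ is a root of unity, then $k=k'$ and $\zeta=1$.
\end{lem}

\begin{proof}
The polynomials $L_{k'}(u)$ and $L_k(\zeta u)$ are irreducible over $\Qab$ and have a common zero. So $Z_{k'}=\zeta Z_k$. Taking $\kappa=1$, we get $X_{k'}=\zeta^nX_k$.

The numbers $q^{n/2}X_{ck}$ are the conjugates of $q^{n/2}X_k\in K$, and $\E_c|X_{ck}|^2\geq\frac12$ by Lemma \ref{Cor}. Hence $X_k\neq0$ and $\zeta^n\in K$, so that $\zeta^n=\pm\xi$ with $\xi\in\mu_m$. Conjugating gives $X_{ck'}=\pm\xi^cX_{ck}$, and therefore
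$$\big|\E_c\,\xi^cX_{ck}\overline{X_{ck'}}\big|\geq\tfrac12.$$
Lemma \ref{Cor} forces $k=k'$. Now $\zeta^n=1$, and $Z_k=\zeta Z_k$ gives $\zeta^{D_k}=1$. By the choice of $n$, we conclude that $\zeta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We may assume that $d$ is large. Let $a\neq b$ in $G$. The derivative of $E_a-E_b$ along the direction $\nu$, at a point $(\pm1,z)$ of $H$, is
$$-\ii\sum_{k\in\Sigma}\nu(k)\big(\overline\omega^k(a)-\overline\omega^k(b)\big)\sum_{\alpha\in Z_k}\kappa(\alpha)z_\alpha.$$
If two coordinates $z_\alpha$ and $z_{\alpha'}$ agree on the identity component $H^0$, then $\alpha'/\alpha$ is a root of unity. The $L_k$ with $k\in\Sigma$ are irreducible, so their zeros are simple. By Lemma \ref{Tors}, the terms of this sum therefore restrict to pairwise distinct characters of $H^0$.

At least one coefficient is non-zero, because $\Sigma$ contains some $k\in U$, and $\omega^k$ is then injective. By linear independence of characters, the derivative does not vanish identically on any coset of $H^0$.

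Lemma \ref{Crit} ii) now shows that all the densities exist. For at most $2d$ contestants they are positive, by Proposition \ref{Pos} and Lemma \ref{Crit} i).
\end{proof}

\section*{Appendix: the valuation of the leading coefficient}

\begin{proof}[Proof of Lemma \ref{Stick}]
Let $k\neq0$. For $x\in\F_q[T]/M$, let $\lambda(x)$ be the coefficient of $T^{d-1}$ in its representative of degree less than $d$. By (\ref{L}), the product of the elements of $Z_k$ is $\pm J$, where $J=\sum_{\lambda(x)=1}\omega^k(x)$. Fix a non-trivial additive character $\chi$ of $\F_q$, and consider the Gauss sums
$$g=\sum_{x\in G}\omega^k(x)\chi(\lambda(x)),\qquad g_0=\sum_{x\in\F_q^\times}\omega^k(x)\chi(x).$$
Sorting the terms of $g$ by the value of $\lambda(x)$ gives $g=g_0J$ if $\epsilon_k=0$, and $g=-qJ$ if $\epsilon_k=1$.

Stickelberger's theorem \cite[Section 6.2]{Was} states that
$$v(g)=\frac1e\sum_{l=0}^{N-1}\Big\{\frac{-p^lk}{m}\Big\}=\frac d2-\frac1e\sum_{l=0}^{N-1}B\Big(\frac{p^lk}m\Big).$$
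When $\epsilon_k=0$, it also gives $v(g_0)=\frac12-\frac1e\sum_{l=0}^{e-1}B(p^lk/(q-1))$. The formula for $\beta(k)=v(J)-D_k/2$ follows.

Now let $j\mid q-1$, and let $s_p(j)$ be the digit sum of $j$ in base $p$. Then $\sum_{l<N}\{p^lj/m\}=s_p(j)/(p-1)$. If $j<q-1$, the sum $\sum_{l<e}\{p^lj/(q-1)\}$ has the same value, so $v(g)=v(g_0)$ for $k=-j$. If $j=q-1$, this value is $e$, so $v(g)=1$ for $k=-j$. In both cases $v(J)=0$. The elements of $Z_{-j}$ are algebraic integers, so they all have valuation zero.
\end{proof}

\end{document}
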